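\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Peck distributive lattice]{A Peck distributive lattice without a symmetric chain decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A graded poset with a symmetric chain decomposition is Peck, that is, rank-symmetric, rank-unimodal and strongly Sperner. We show that the converse fails for distributive lattices, which answers a question attributed to Stanley. One of our counterexamples has $120$ elements, and another has order dimension three, the least possible. We also obtain Peck distributive lattices of arbitrarily large width $w$ in which every partition into $w$ saturated chains contains only $O(\log w)$ symmetric chains.
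\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
There are two classical ways of showing that a graded poset is \emph{Peck}, meaning rank-symmetric, rank-unimodal and strongly Sperner. The combinatorial way is to partition the poset into symmetric chains. The algebraic way uses the hard Lefschetz theorem, as in the work of Stanley \cite{St80}, or representations of $\mathfrak{sl}_2$, as in the work of Proctor \cite{Pr82}; see \cite{HRTW} for a recent comparison of the two. The algebraic method applies to the lattice $L(m,n)$ of partitions fitting in an $m\times n$ box, but it does not produce a symmetric chain decomposition. Stanley's conjecture that one exists is among the best known problems on chain partitions.

For arbitrary posets, being Peck is known to be weaker than having a symmetric chain decomposition. But $L(m,n)$ is a distributive lattice, as are the Boolean lattices and the divisor lattices, for which such decompositions are classical. One is thus led to the following question.

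\begin{question}\label{mainquestion}
Does every finite distributive lattice that is Peck have a symmetric chain decomposition?
\end{question}

To our knowledge, the question originates with Stanley \cite{St80}; see also the problem collection of Griggs \cite{Gr88}. We are not aware of a published answer. A positive one would have implied the conjecture on $L(m,n)$. The closest positive result is Griggs's theorem \cite{Gr77} that a rank-symmetric, rank-unimodal poset with the normalized matching property has a symmetric chain decomposition. On the negative side, Li, Qiu, Yang and Zhang \cite{LQYZ} answered a different question of Stanley by constructing distributive lattices whose types of chain partitions are not closed downwards in dominance order.

We answer Question~\ref{mainquestion} in the negative. Our lattices are products of a chain with a lattice whose middle rank consists of a single element. Every long symmetric chain must meet the fiber of this element. The Peck property can be verified for one pair of opposite ranks at a time, and a long fiber has room for that. A symmetric chain decomposition must also cover the central ranks. By an observation of David, Spink and Tiba \cite{DST}, this forces all but a fixed number of the elements of the fiber into one chain, and too few are left for the others.

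Section~\ref{sect:background} collects the definitions and a criterion for the Peck property. Section~\ref{sect:construction} gives the counterexamples (Theorems~\ref{main1} and~\ref{main2}) and shows that there are none of order dimension two (Proposition~\ref{planar}).

\section{Background on graded posets}\label{sect:background}
We follow the terminology of \cite{En97} and \cite{EC1}. For integers $a\le b$, we write $[a,b]$ for the chain $a<a+1<\dots<b$.

By a \emph{graded poset} of rank $n$ we mean a finite poset $P$ with a least and a greatest element, all of whose maximal chains have $n+1$ elements. We write $\rho$ for its rank function, $P_i$ for the set of elements of rank $i$, and $p_i=|P_i|$. The notation $P_{\le i}$, $P_{<i}$, $P_{\ge i}$ and $P_{>i}$ has the evident meaning. The poset is \emph{rank-symmetric} if $p_i=p_{n-i}$ for all $i$, and \emph{rank-unimodal} if $p_0\le\dots\le p_j\ge\dots\ge p_n$ for some $j$.

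A \emph{$k$-family} is a subset that contains no chain of $k+1$ elements. The largest size of a $1$-family is the \emph{width}. A graded poset is \emph{strongly Sperner} if, for every $k$, no $k$-family is larger than the union of the $k$ largest ranks.

A chain in a graded poset is \emph{saturated} if the ranks of its elements are consecutive integers.

\begin{definition}
Let $P$ be a graded poset of rank $n$. A saturated chain is \emph{symmetric} if it runs from rank $t$ to rank $n-t$ for some $t$. A \emph{symmetric chain decomposition} of $P$ is a partition of $P$ into symmetric chains.
\end{definition}

A rank-symmetric poset $P$ has \emph{property~T} if, for every integer $0\le t\le n/2$, there are $p_t$ pairwise disjoint saturated chains from rank $t$ to rank $n-t$. The families of chains for different values of $t$ need not be related. We have
\[
\text{symmetric chain decomposition}\quad\Rightarrow\quad\text{property T}\quad\Leftrightarrow\quad\text{Peck}.
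\]
The first implication is clear, and the equivalence is due to Griggs \cite{Gr80} and Stanley \cite{St80}. We only need one direction of it, and include the short proof.

\begin{lemma}\label{lem:T}
A graded poset with property~T is Peck.
\end{lemma}

\begin{proof}
For $i<n/2$, the chains from rank $i$ to rank $n-i$ give injections $P_i\to P_{i+1}$ and $P_{n-i}\to P_{n-i-1}$ along cover relations. In particular, $P$ is rank-unimodal.

Let $1\le k\le n+1$ and $t=\lfloor (n+1-k)/2\rfloor$, so that $k$ equals $n-2t$ or $n-2t+1$. Take $p_t$ disjoint saturated chains from rank $t$ to rank $n-t$. Using the injections, extend them to $p_t$ disjoint chains that cover $P_{\le t}$ and $P_{\ge n-t}$. A $k$-family has at most $k$ elements on each of these chains. Its size is therefore at most
\[
kp_t+\sum_{i=t}^{n-t}(p_i-p_t)=\sum_{i=t}^{t+k-1}p_i,
\]
where the equality uses $p_{n-t}=p_t$. The right-hand side is a sum of $k$ rank numbers.
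\end{proof}

Every finite distributive lattice is isomorphic to the lattice $J(Q)$ of order ideals of a finite poset $Q$, and is graded by the cardinality of the ideals. By a theorem of Dilworth \cite{Di50}, the order dimension of $J(Q)$ equals the width of $Q$, which is also the least number of chains that partition $Q$. We write $Q^*$ for the dual of $Q$, $Q+Q'$ for the disjoint union, and $Q\oplus Q'$ for the ordinal sum. Recall that $J(Q^*)\cong J(Q)^*$ and $J(Q+Q')\cong J(Q)\times J(Q')$.

Since our examples are products with a chain, we record what the ranks of such a product look like.

\begin{example}\label{ex:product}
Let $P$ be graded of rank $n$, let $N\ge n$, and let $L=P\times[0,N]$. We call $h$ the \emph{height} of the element $(x,h)$, whose rank is $\rho(x)+h$. Projection to $P$ is a bijection
\begin{equation}\label{eq:ranks}
L_r\longrightarrow\{x\in P~:~r-N\le\rho(x)\le r\}.
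\end{equation}
Thus $|L_r|=|P|$ for $n\le r\le N$. As the \emph{fibers} $\{x\}\times[0,N]$ partition $L$ into $|P|$ chains, the width of $L$ is $|P|$. Every symmetric chain meets the rank $\lfloor (n+N)/2\rfloor$, which lies in $[n,N]$. Hence a symmetric chain decomposition of $L$, if there is one, has exactly $|P|$ chains.
\end{example}

\section{The construction}\label{sect:construction}
We begin with the rigidity of the central ranks in a product with a long chain. For symmetric chain decompositions, this was observed by David, Spink and Tiba in the proof of \cite[Theorem 3.2]{DST}. Their argument applies to every partition into the least number of chains.

\begin{lemma}\label{lem:rigid}
Let $P$ be graded of rank $n$ and let $N\ge n$. Suppose that $L=P\times[0,N]$ is partitioned into $|P|$ chains. Then, for every $x\in P$, all elements of the fiber $\{x\}\times[0,N]$ whose rank lies in $[n,N]$ belong to the same chain.
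\end{lemma}

\begin{proof}
Let $n\le r<N$. Both $L_r$ and $L_{r+1}$ have $|P|$ elements, so every chain of the partition meets each of them exactly once. By \eqref{eq:ranks}, the chains define a permutation $\pi$ of $P$ with $x\le\pi(x)$ for all $x$. Since $\sum_x\rho(x)=\sum_x\rho(\pi(x))$, this permutation is the identity.
\end{proof}

Now let $G$ be a graded poset of rank $m\ge1$. We build a poset from $G$ in three steps.

\begin{itemize}
\item[{\sf Step 1:}] Place a copy of $G^*$ above $G$, and identify the greatest element of $G$ with the least element of $G^*$. Call this element $c$ and the resulting poset $P$. It is graded of rank $2m$ and has $2|G|-1$ elements. Moreover, $P_m=\{c\}$, $P_{\le m}=G$ and $P_{\ge m}=G^*$.
\smallskip
\item[{\sf Step 2:}] Choose an integer $N$ that is at least
\[
N_0(G)=\max_{0\le s\le m}\bigl(|G_{<s}|+2(m-s)\bigr).
\]
The terms for $s=0$ and $s=m$ give $N\ge 2m$ and $N\ge|G|-1$.
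\smallskip
\item[{\sf Step 3:}] Put $L(G;N)=P\times[0,N]$. This is a graded poset of rank $R=N+2m$ and width $2|G|-1$.
\end{itemize}

We keep this notation, including the assumption $N\ge N_0(G)$, whenever we speak of $L(G;N)$.

\begin{lemma}\label{lem:distributive}
The poset $L(G;N)$ is self-dual. If $G=J(Q)$ is a distributive lattice, then
\[
L(G;N)\cong J\bigl((Q\oplus Q^*)+[1,N]\bigr)
\]
is a distributive lattice as well.
\end{lemma}

\begin{proof}
Both $P$ and $[0,N]$ are self-dual. An order ideal of $Q\oplus Q^*$ is an ideal of $Q$ or the union of $Q$ with an ideal of $Q^*$, and only $Q$ itself is of both kinds. Hence $P\cong J(Q\oplus Q^*)$. Finally, $[0,N]\cong J([1,N])$.
\end{proof}

The poset $P$ is usually not even rank-unimodal. Multiplying by a chain of the length chosen in Step~2 repairs this, and much more.

\begin{theorem}\label{thm:peck}
The poset $L=L(G;N)$ is Peck.
\end{theorem}

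\begin{proof}
As $L$ is self-dual, it is rank-symmetric. By Lemma~\ref{lem:T}, it suffices to find $|L_t|$ disjoint saturated chains from rank $t$ to rank $R-t$ for every $0\le t\le R/2$. Since $t\le N$, the bijection \eqref{eq:ranks} gives $|L_t|=|P_{\le t}|$. There are three ranges for $t$.

\medskip
\noindent{\sf Case 1:} $0\le t<m$.

Let $p=|P_{\le t}|=|P_{\ge 2m-t}|$. List the elements of $P_{\le t}$ as $x_0,\dots,x_{p-1}$ and those of $P_{\ge 2m-t}$ as $y_0,\dots,y_{p-1}$, both in order of weakly decreasing rank. Since $x_j<c<y_j$, there is a saturated chain $\gamma_j$ in $P$ from $x_j$ to $y_j$. As $p-1\le|G|-1\le N$, the set
\[
C_j=\bigl(\{x_j\}\times[0,j]\bigr)\cup\bigl(\gamma_j\times\{j\}\bigr)\cup\bigl(\{y_j\}\times[j,N]\bigr)
\]
is a saturated chain in $L$. It starts at rank $\rho(x_j)\le t$ and ends at rank $N+\rho(y_j)\ge R-t$.

Suppose that $(z,h)\in C_i\cap C_j$ with $i<j$. If $h>i$, then $y_i=z\le y_j$. Since $\rho(y_i)\ge\rho(y_j)$, this forces $y_i=y_j$, which is false. Otherwise $h<j$, and then $x_j=z\ge x_i$. Since $\rho(x_i)\ge\rho(x_j)$, this forces $x_i=x_j$, which is also false. So the $C_j$ are pairwise disjoint, and their parts between the ranks $t$ and $R-t$ are the required chains.

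\medskip
\noindent{\sf Case 2:} $m\le t\le 2m$.

Let $s=2m-t$, so that $0\le s\le m$, and let $q=|G_{<s}|=|P_{<s}|=|P_{>t}|$. By the choice of $N$,
\begin{equation}\label{eq:time}
q\le N-2(m-s)=R-2t.
\end{equation}
List the elements of $P_{<s}$ as $u_1,\dots,u_q$ and those of $P_{>t}$ as $v_1,\dots,v_q$, both in order of weakly increasing rank. For $0\le j\le q$, put
\[
S_j=P\setminus\{u_1,\dots,u_j,v_{j+1},\dots,v_q\}.
\]
Then $S_0=P_{\le t}$ and $S_q=P_{\ge s}$, and $S_j$ arises from $S_{j-1}$ by removing $u_j$ and adding $v_j$.

For $1\le j\le q$ we have $u_j<c<v_j$, so there is a saturated chain $\gamma$ from $u_j$ to $v_j$. An element of $\gamma$ other than its two ends has rank strictly between $\rho(u_j)$ and $\rho(v_j)$. It is therefore not among $u_1,\dots,u_j,v_j,\dots,v_q$, and so it lies in $S_{j-1}\cap S_j$. We obtain a bijection $\pi_j\colon S_{j-1}\to S_j$ by sending each element of $\gamma\setminus\{v_j\}$ to its successor on $\gamma$ and fixing all other elements. In view of \eqref{eq:time}, we complete the sequence by letting $\pi_j$ be the identity of $S_q$ for $q<j\le R-2t$.

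Given $x\in S_0$, put $z_0=x$ and $z_j=\pi_j(z_{j-1})$, and consider the elements
\[
\bigl(z_j,\;t+j-\rho(z_j)\bigr),\qquad 0\le j\le R-2t,
\]
of $P\times\mathbb{Z}$. Each covers the previous one, because $z_j$ equals or covers $z_{j-1}$. The first has height $t-\rho(x)\ge0$, and the last has height at most $R-t-s=N$. Hence they form a saturated chain in $L$ from rank $t$ to rank $R-t$. The $\pi_j$ are injective, so these $|S_0|=|L_t|$ chains are pairwise disjoint.

\medskip
\noindent{\sf Case 3:} $2m<t\le R/2$.

Here $[t,R-t]\subseteq[2m,N]$ and $|L_t|=|P|$. Every fiber meets all ranks in $[2m,N]$, so the fibers provide the required chains.
\end{proof}

We next show that the chains found in the different cases cannot be made to fit together. Note that the following bounds depend neither on $N$ nor on $|G|$.

\begin{theorem}\label{thm:few}
Let $L=L(G;N)$ be partitioned into $2|G|-1$ chains.
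\begin{enumerate}
\item At most $2m+1$ of these chains meet every rank in $[m,N+m]$.
\item If all chains of the partition are saturated, then at most $4m+1$ of them are symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that a chain meets every rank in $[m,N+m]$, and let $z_r\in P$ be the first coordinate of its element of rank $r$. By \eqref{eq:ranks}, we have $\rho(z_m)\le m\le\rho(z_{N+m})$. Moreover, $\rho(z_{r+1})-\rho(z_r)\in\{0,1\}$. Hence some $z_r$ has rank $m$, and so equals $c$. In other words, the chain meets the fiber $\{c\}\times[0,N]$.

This fiber has one element of each rank in $[m,N+m]$. By Lemma~\ref{lem:rigid}, those of rank in $[2m,N]$ lie on a single chain of the partition. There remain $m$ elements of rank less than $2m$ and $m$ elements of rank greater than $N$. So at most $2m+1$ chains meet the fiber.

(2) Let $b$ be the number of chains that meet both $L_m$ and $L_{N+m}$. The chains are saturated, so $b\le 2m+1$ by (1). Both ranks have $|G|$ elements, and therefore the number of chains that meet neither is
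\[
(2|G|-1)-(2|G|-b)=b-1.
\]
Since $m+(N+m)=R$, a symmetric chain meets both ranks or neither. Thus there are at most $2b-1\le 4m+1$ symmetric chains.
\end{proof}

We can now answer Question~\ref{mainquestion}.

\begin{theorem}\label{main1}
Let $G$ be a distributive lattice of rank $m$ with $|G|>2m+1$, and let $N\ge N_0(G)$. Then $L(G;N)$ is a self-dual Peck distributive lattice that has no symmetric chain decomposition.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:distributive} and Theorem~\ref{thm:peck}, only the last assertion remains. A symmetric chain decomposition would consist of $2|G|-1$ chains, by Example~\ref{ex:product}. The $|G|$ elements of rank $m$ would lie on distinct chains, and by symmetry each of these would meet every rank in $[m,N+m]$. This contradicts Theorem~\ref{thm:few}(1).
\end{proof}

The hypothesis on $G$ is mild, and particular choices lead to the following statements.

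\begin{theorem}\label{main2}
Among the self-dual Peck distributive lattices without a symmetric chain decomposition, there are:
\begin{enumerate}
\item a lattice of rank $13$ with $120$ elements;
\item a lattice of order dimension $3$ with $276$ elements;
\item for every $m\ge3$, a lattice of width $w=2^{m+1}-1$ in which every partition into $w$ saturated chains contains at most $4m+1$ symmetric chains;
\item for every finite distributive lattice $D$, a lattice with a principal ideal isomorphic to $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{main1}, and write $B_m$ for the Boolean lattice of rank $m$.

(1) Take $G=B_3$. Then $|G|=8>7$ and $N_0(G)=\max\{6,5,6,7\}=7$. The lattice $L(B_3;7)$ has $15\cdot8=120$ elements, and its rank numbers are
\[
(1,4,7,8,11,14,15,15,14,11,8,7,4,1).
\]

(2) Take $G=[0,2]\times[0,3]$. Then $m=5$, $|G|=12>11$ and $N_0(G)=\max\{10,9,9,10,11,11\}=11$. The lattice $L(G;11)$ has $23\cdot12=276$ elements. Here $G=J(Q)$ with $Q$ of width $2$, so $(Q\oplus Q^*)+[1,11]$ has width $3$.

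(3) Take $G=B_m$, which satisfies $2^m>2m+1$, and use Theorem~\ref{thm:few}(2).

(4) If $D$ has rank $d$, then $G=D\times B_3$ has rank $d+3$ and at least $8(d+1)>2(d+3)+1$ elements. Now $D$ is a principal ideal of $G$, and $G\times\{0\}$ is a principal ideal of $L(G;N)$.
\end{proof}

The dimension in Theorem~\ref{main2}(2) cannot be lowered. This follows from the next statement, which is probably folklore.

\begin{proposition}\label{planar}
A rank-symmetric, rank-unimodal distributive lattice $L$ of order dimension at most $2$ has a symmetric chain decomposition.
\end{proposition}

\begin{proof}
Write $L=J(Q)$, and partition $Q$ into two possibly empty chains $X$ and $Y$. The map $I\mapsto(|I\cap X|,|I\cap Y|)$ identifies $L$ with a sublattice of $\mathbb{Z}^2$ in which the rank is the sum of the coordinates. In particular, cover relations are unit steps.

Suppose that $(a,r-a)$ and $(b,r-b)$ lie in $L$, and let $a\le i\le b$. Saturated chains from their meet $(a,r-b)$ to these two elements contain $(a,r-i)$ and $(i,r-b)$, respectively. The join $(i,r-i)$ therefore lies in $L$. Consequently, there are integers $a_r$ with
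\[
L_r=\{(a_r+j,\;r-a_r-j)~:~0\le j<|L_r|\}.
\]
If $r$ is less than the rank of $L$, then every element of $L_r$ has an upper cover and every element of $L_{r+1}$ has a lower cover. Hence $a_{r+1}-a_r\in\{0,1\}$.

Fix $j\ge0$. The ranks $r$ with $|L_r|>j$, if there are any, form an interval that is symmetric about the middle of $L$. The elements $(a_r+j,\,r-a_r-j)$ for these $r$ form a symmetric chain. As $j$ varies, these chains partition $L$.
\end{proof}

\begin{remark}
Following Greene and Kleitman \cite{GK76}, call a chain partition \emph{$k$-saturated} if $\sum_C\min(k,|C|)$ equals the largest size of a $k$-family. They proved that, for each $k$, every finite poset has a partition that is both $k$-saturated and $(k+1)$-saturated. The lattices of Theorem~\ref{main1} have no partition that is both $1$-saturated and $N$-saturated.

Indeed, such a partition has $2|G|-1$ chains. By Theorem~\ref{thm:peck}, the union $F$ of the ranks $m+1,\dots,N+m$ is a largest $N$-family, so $|C\cap F|=\min(N,|C|)$ for every chain $C$ of the partition. A chain through an element of rank $m$ is not contained in $F$, and so it meets all $N$ ranks of $F$. There are $|G|$ such chains, contrary to Theorem~\ref{thm:few}(1).
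\end{remark}

\begin{remark}
The lattices $L(m,n)$ of partitions in a box are even \emph{unitary Peck}: for every pair of opposite ranks, the matrix that counts saturated chains between their elements is invertible. Our counterexamples are not. To see this, let $e(x,y)$ be the number of saturated chains from $x$ to $y$ in $P$. Under \eqref{eq:ranks}, the matrix for the ranks $m$ and $N+m$ of $L(G;N)$ has the entries
\[
e(x,c)\binom{N}{\rho(y)-\rho(x)}e(c,y),\qquad x\in G,\quad y\in G^*.
\]
Rows indexed by elements of equal rank are proportional, so the matrix has rank at most $m+1<|G|$. Our results therefore leave Stanley's conjecture on $L(m,n)$ untouched. We do not know whether every unitary Peck distributive lattice has a symmetric chain decomposition.
\end{remark}

\end{document}
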